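# Right coideal subalgebras of $U_q^+(\mathfrak{so}_{2n+1})$ are cut out by half-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kharchenko's classification, by root sequences, of the right coideal subalgebras of $U_q^+(\mathfrak{so}_{2n+1})$ that contain the coradical, and of its homogeneous analogue for $u_q^+(\mathfrak{so}_{2n+1})$. Each such subalgebra is the largest right coideal whose degrees lie in some half-space. One argument covers all fields, all multiparameter versions and the root of unity case.

## 1. The theorem

Let $e_1,\dots,e_n$ be an orthonormal basis of $\mathbb R^n$, and put
$$(\varepsilon_1,\dots,\varepsilon_{2n+1})=(e_1,\dots,e_n,0,-e_n,\dots,-e_1),\qquad \alpha_m=\varepsilon_m-\varepsilon_{m+1}=\alpha_{2n+1-m}.$$
The root system $\Phi$ of type $B_n$ has simple roots $\alpha_1,\dots,\alpha_n$. Its set $\Phi^+$ of positive roots consists of
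$$\varepsilon_k-\varepsilon_j=\alpha_k+\dots+\alpha_{j-1},\qquad 1\le k\le n,\quad k<j\le 2n+1-k. \tag{1}$$
Let $\Gamma=\sum_i\mathbb N\alpha_i$, and let $\mathrm{ht}$ be the linear form with all $\mathrm{ht}(\alpha_i)=1$.

Let $\Bbbk$ be a field and $q\in\Bbbk^\times$, with $q^2\ne1$. Let $p$ be a $\Bbbk^\times$-valued bicharacter of $\mathbb Z\Phi$ with $p(\gamma,\gamma)=q^{(\gamma,\gamma)}$. These are Kharchenko's conditions on the parameters $p_{ij}=p(\alpha_i,\alpha_j)$.

Let $H$ be $U_q^+(\mathfrak{so}_{2n+1})$ if $q$ is not a root of unity, and $u_q^+(\mathfrak{so}_{2n+1})$ otherwise. Thus $H=A\#\Bbbk G$, where the abelian group $G$ is generated by group-likes $g_1,\dots,g_n$, the $\Gamma$-graded algebra $A$ is generated by elements $x_i$ of degree $\alpha_i$, and
$$x_ig_j=p_{ij}g_jx_i,\qquad \Delta_Hx_i=x_i\otimes1+g_i\otimes x_i .$$
In the first case $A$ is defined by the quantum Serre relations. In the second it is the Nichols algebra, so it has no nonzero primitive elements of height at least $2$.

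Let $\mathcal U$ be the set of right coideal subalgebras of $H$ containing $G$. If $q$ is a root of unity, we require them to be homogeneous, that is, $\Gamma$-graded. Otherwise this is automatic (§2).

The degrees occurring in $U\in\mathcal U$ generate a monoid, whose indecomposable elements are the *simple $U$-roots*. This agrees with the definition in [K], since the degrees of PBW generators of $U$ generate the same monoid. Let $\theta_k$ be the largest height of a simple $U$-root of the form (1) with the given $k$, or $0$ if there is none. The *root sequence* of $U$ is $r(U)=(\theta_1,\dots,\theta_n)$.

For a linear form $\lambda$ on $\mathbb R^n$ put
$$U_\lambda=\Big\{x\in H:\ \Delta_Hx\in\bigoplus_{\lambda(\mu)\ge0}H_\mu\otimes H\Big\}.$$
A *chamber* is a connected component of the set of forms that vanish on no root.

**Theorem.**

1. *For $\lambda$ in a chamber $C$, the space $U_C=U_\lambda$ depends only on $C$. The map $C\mapsto U_C$ is a bijection from the set of chambers onto $\mathcal U$.*
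2. *The map $r$ is a bijection from $\mathcal U$ onto the set of integer sequences with $0\le\theta_k\le 2n-2k+1$. In particular, $|\mathcal U|=(2n)!!$.*

### Previous work and what is new

Part 2 is the main theorem of Kharchenko [K], who assumes that the order of $q$ is infinite or greater than $4$. His proof uses his PBW theorems for character Hopf algebras and their coideal subalgebras, followed by a long analysis of explicit generators.

The simplest earlier approach I know is that of Heckenberger and Schneider [HS]. They proved the bijection with the Weyl group in all finite types, as a case of a much more general theorem on Nichols algebras. Their proof rests on the reflection isomorphisms between Nichols algebras, which generalize Lusztig's automorphisms, on a coproduct formula for these isomorphisms, and on the Weyl groupoid.

What is new here is the proof. The subalgebras have a one-line definition. The classification reduces to a calculation in spaces of dimension at most three (Lemma 6), and the root sequence is read off from the order of the numbers $\lambda(\varepsilon_j)$. No reflection isomorphism, braid group action, freeness theorem or PBW theorem is assumed. Beyond the standard construction of $H$, we use only textbook facts about root systems.

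The tools have precedents. The factorization in §3 is of Harder–Narasimhan type; compare Baumann's stability for graded bialgebras [B], Neguţ's slope subalgebras [N] and the cuspidal decompositions of Tingley and Webster [TW]. Counting leading words, as in §4, is standard; see [LR]. Induction along the weak order also appears in [HS]. We prove everything we need from these sources.

## 2. Skew derivations

Put $v=q^{-1}$ and $\chi(\gamma,\delta)=p(\delta,\gamma)^{-1}$. Then
$$\chi(\gamma,\gamma)=v^{(\gamma,\gamma)},\qquad \chi(\gamma,\delta)\chi(\delta,\gamma)=v^{2(\gamma,\delta)}.$$
Inside $\chi(\,,)$ and $(\,,)$, a homogeneous element $x$ stands for its degree $|x|$. Set $[x,y]=xy-\chi(x,y)yx$.

For $\beta\in\Phi^+$ let $v_\beta=v^{(\beta,\beta)}$, let $h_\beta$ be its multiplicative order, and let $(r)_\beta=1+v_\beta+\dots+v_\beta^{r-1}$. Then $2\le h_\beta\le\infty$, and $h_\beta\ge3$ if $\beta$ is short.

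The braided coproduct $\Delta:A\to A\otimes A$ is coassociative, makes the $x_i$ primitive, and is multiplicative for the product
$$(x\otimes y)(x'\otimes y')=\chi(y,x')\,xx'\otimes yy'.$$
If $\Delta x=\sum x'\otimes x''$, then $\Delta_Hx=\sum x'g_{|x''|}\otimes x''$, where $g_{\sum m_i\alpha_i}=\prod g_i^{m_i}$. Write $\Delta_\mu x$ for the component of $\Delta x$ in $A_\mu\otimes A$.

**Reduction to $A$.** Let $U\in\mathcal U$ and $\sum_g a_gg\in U$, with $a_g\in A$. Applying $\Delta_H$ and projecting the second factor to $\Bbbk G$ shows that each $a_g\in U$. So $U=B\,\Bbbk G$ with $B=U\cap A$.

If $q$ is not a root of unity, $G$ acts by conjugation on the spaces $A_\gamma$ through distinct characters, because $p(\delta,\delta)\neq1$ for $\delta\ne0$. Hence $B$ is graded in all cases. Thus $B\mapsto B\,\Bbbk G$ identifies the graded subalgebras $B\subseteq A$ satisfying $\Delta B\subseteq B\otimes A$ with the members of $\mathcal U$. From now on, *coideal subalgebra* means such a $B$.

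**Derivations.** Let $S$ be any $\Gamma$-graded braided bialgebra, with $S_0=\Bbbk$ and the same $\chi$. Call $b\neq0$ a *letter* of $S$ if $S_\beta=\Bbbk b$ for a root $\beta$ that is not a sum of two nonzero degrees of $S$. A letter is primitive. Define operators $\partial_b,\partial'_b,D_b$ on $S$ by
$$\Delta_{|x|-\beta}\,x=\partial_bx\otimes b,\qquad \Delta_\beta x=b\otimes\partial_b'x,\qquad D_bx=[x,b].$$
They satisfy the Leibniz rules
$$\begin{aligned}
\partial_b(xy)&=x\,\partial_by+\chi(b,y)(\partial_bx)y,\\
\partial'_b(xy)&=(\partial'_bx)y+\chi(x,b)\,x\,\partial'_by,\\
D_b(xy)&=x\,D_by+\chi(y,b)(D_bx)y.
\end{aligned}$$
For letters $a,b$ that are equal or have different degrees, these give
$$\partial_aD_bx=\delta_{ab}\big(1-v^{2(x,b)}\big)x+\chi(a,b)D_b\partial_ax. \tag{2}$$
They also give, with induction on $r$,
$$\partial_bx=0\ \Longrightarrow\ \partial_bD_b^rx=(r)_\beta\big(1-v^{2(x,b)}v_\beta^{r-1}\big)D_b^{r-1}x, \tag{3}$$
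$$\partial'_bx=0\ \Longrightarrow\ \partial'_bD_bx=0\ \text{ and }\ \partial_b'(b^rx)=(r)_\beta\, b^{r-1}x. \tag{4}$$

For $S=A$ and $b=x_i$ we write $\partial_i,\partial_i',D_i$. The Serre relations are $D_i^{r}x_j=0$ for $j\ne i$ and $r=1-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. They do not change if $p$ replaces $\chi$ in the bracket, as in [K], because $\chi(\alpha_j+s\alpha_i,\alpha_i)=p(\alpha_j+(r-1-s)\alpha_i,\alpha_i)$.

**Lemma 1.** *Let $x\in A$ be homogeneous.*

(a) *If $|x|\ne0$ and all $\partial_ix=0$, then $x=0$.*

(b) *The left tensor factors of $\Delta_\mu x$, in a shortest expression, span the same space as the iterated derivatives $\partial_{i_1}\cdots\partial_{i_r}x$ of degree $\mu$.*

*Proof.* Coassociativity gives $(\mathrm{id}\otimes\partial_i)\Delta=\Delta\partial_i$. So a counterexample $x$ to (a) of least height is primitive, of height at least $2$. If $q$ is a root of unity, this is excluded by definition.

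Otherwise choose $i$ with $(x,\alpha_i)>0$. Let $K$ be the subalgebra generated by all $D_i^rx_j$ with $j\ne i$ and $r\geq 0$. It is stable under $D_i$, so $Kx_i\subseteq K+x_iK$ and $A=\sum_r x_i^rK$. By (4), $\ker\partial_i'=K$, and hence $x\in K$. The Serre relations and the Leibniz rule make $D_i$ locally nilpotent on $K$. But (3) shows that $D_i^rx\ne0$ for all $r$, a contradiction.

By (a), the iterated derivatives $A_{|x|-\mu}\to A_0=\Bbbk$ span the dual of $A_{|x|-\mu}$. Applying them to the right factor of $\Delta_\mu x$ gives (b). ∎

## 3. Half-space subalgebras

For homogeneous $x$, call $\mu$ a *prefix* of $x$, and $|x|-\mu$ a *suffix*, if $\Delta_\mu x\ne0$. Multiplicativity and coassociativity of $\Delta$ give, respectively:

* **(P1)** Every prefix of $xy$ is a prefix of $x$ plus a prefix of $y$.
* **(P2)** Let $\Delta_\mu x=\sum y_i\otimes z_i$ be a shortest expression. Every prefix of $y_i$ is a prefix of $x$. If $\sigma$ is a prefix of $z_i$, then $\mu+\sigma$ is a prefix of $x$.

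For any linear form $\lambda$, define graded subspaces of $A$ by conditions on their homogeneous elements:

* $x\in R_\lambda$ if $\lambda\ge0$ on all prefixes of $x$;
* $x\in L_\lambda$ if $\lambda<0$ on all nonzero suffixes of $x$;
* $x\in S_\lambda$ if $x\in R_\lambda$ and $\lambda(|x|)=0$.

By (P1) and (P2), $R_\lambda$ is a coideal subalgebra. It corresponds to $U_\lambda=R_\lambda\Bbbk G$, and it contains every coideal subalgebra on whose degrees $\lambda\geq0$.

The subalgebra $S_\lambda$ is a braided bialgebra with coproduct $\sum_{\lambda(\mu)=0}\Delta_\mu$. Indeed, this map lands in $S_\lambda\otimes S_\lambda$ by (P2) and inherits coassociativity. It is multiplicative because two nonnegative numbers with sum zero both vanish.

**Lemma 2.** *Multiplication $L_\lambda\otimes R_\lambda\to A$ is bijective.*

*Proof.* Order $\mathbb Z\Phi$ first by the value of $\lambda$, and then lexicographically by the coordinates in the basis $\alpha_1,\dots,\alpha_n$. This total order is compatible with addition. A nonzero homogeneous element lies in $R_\lambda$ exactly when its least prefix is $0$. It lies in $L_\lambda$ exactly when its least prefix is its degree.

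Hence, for homogeneous $y\in L_\lambda$ and $z\in R_\lambda$, the product $yz$ has no prefix below $|y|$, and
$$\Delta_{|y|}(yz)=y\otimes z .$$
Injectivity follows by applying $\Delta_\mu$ to a homogeneous relation, where $\mu$ is the least degree of a left factor occurring in it.

Now let $x\neq 0$ be homogeneous with least prefix $\mu$, and take a shortest expression $\Delta_\mu x=\sum y_i\otimes z_i$. By (P2), $y_i\in L_\lambda$ and $z_i\in R_\lambda$. So $x-\sum y_iz_i$ is zero or has a greater least prefix. Only finitely many prefixes are possible in a given degree, so surjectivity follows. ∎

Write $\mathcal H(V)=\sum_\gamma(\dim V_\gamma)X^\gamma$ for the Hilbert series, and let $\log\mathcal H(A)=\sum_{\gamma\neq0} \kappa_\gamma X^\gamma$. By Lemma 2 this is $\log\mathcal H(L_\lambda)+\log\mathcal H(R_\lambda)$. The first summand is supported where $\lambda<0$ and the second where $\lambda\ge0$. Therefore
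$$\log\mathcal H(R_\lambda)=\sum_{\lambda(\gamma)\ge0}\kappa_\gamma X^\gamma,\qquad \log\mathcal H(S_\lambda)=\sum_{\lambda(\gamma)=0}\kappa_\gamma X^\gamma. \tag{5}$$
The second formula comes from the first by discarding the terms with $\lambda>0$.

## 4. The Hilbert series

The following formula is well known. We prove it to keep the paper self-contained; a reader who accepts it can go on to §5.

**Proposition 3.** $\mathcal H(A)=\prod_{\beta\in\Phi^+}f_\beta$, *where* $f_\beta=\sum_{0\le r<h_\beta}X^{r\beta}$.

*Proof.* Write $i\equiv j$ if $\alpha_i=\alpha_j$, and extend the notation $x_i,\partial_i,D_i$ to $i\le2n$ accordingly. Let $\langle i,j\rangle$ be $1$ if $i\equiv j$ and $0$ otherwise. Fix $k\le n$. For $k\le m\le2n-k$ put
$$\beta_m=\alpha_k+\dots+\alpha_m,\qquad u_m=D_m\cdots D_{k+1}x_k,$$
and let $\beta_{k-1}=0$, $u_{k-1}=1$. For $k<j\le n$ and $m\ge k$ we have $(\beta_m,\alpha_j)=\langle j,m\rangle-\langle j,m+1\rangle$.

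*Step 1.* Let $c_k=1$. For $m>k$ let $c_m=1-v^{-2}$, except that $c_{n+1}=v-v^{-1}$. We claim that, for $k\le m\le 2n-k$,
$$\partial_iu_m=\langle i,m\rangle\, c_mu_{m-1},\qquad\quad D_ju_m=0\ \text{ if } k<j\le n,\ j\not\equiv m+1. \tag{6}$$
Assume the first formula for $m$ and the second for $m-1$; both are clear when $m=k$. For $k<j\le n$, formula (2) gives $\partial_iD_ju_m=\langle i,j\rangle\,c\,u_m$, where
$$c=1-v^{2(\beta_m,\alpha_j)}+\langle j,m\rangle\, v_{\alpha_j}c_m .$$
If $j\not\equiv m$, then $c$ is $1-v^{-2}=c_{m+1}$ for $j\equiv m+1$, and $0$ otherwise. If $j\equiv m$ and $m\ne n$, then $c=(1-v^2)+(v^2-1)=0$. If $j=m=n$, then $c=vc_n=c_{n+1}$. With Lemma 1(a), this completes the induction.

In particular $u_m\ne0$, and by Lemma 1(b) its prefixes are $0,\beta_k,\dots,\beta_m$.

*Step 2.* We claim that
$$[u_{m-1},u_m]=0,\qquad\quad u_m^{h}=0\ \text{ if } h=h_{\beta_m}<\infty. \tag{7}$$
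The first relation is trivial for $m=k$. For $m=k+1$ the Leibniz rule shows that $\partial_k$ and $\partial_{k+1}$ kill $[x_k,u_{k+1}]$, so Lemma 1(a) applies. To pass from $m>k$ to $m+1$, use the identity
$$D_j[y,z]=[y,D_jz]+\chi(z,\alpha_j)(D_jy)z-\chi(y,z)\,zD_jy$$
together with (6). If $m\ne n$, then $(\beta_{m+1},\alpha_m)=0$, and we get
$$D_mD_{m+1}[u_{m-1},u_m]=D_m[u_{m-1},u_{m+1}]=\chi(\beta_{m+1},\alpha_m)[u_m,u_{m+1}].$$
If $m=n$, put $s=\chi(\beta_n,\alpha_n)=\chi(\alpha_n,\beta_n)^{-1}$. Then $D_n[u_{n-1},u_n]=[u_{n-1},u_{n+1}]+s(1-v)u_n^2$, so
$$\begin{aligned}D_n^2[u_{n-1},u_n]&=sv\,u_nu_{n+1}-s^2u_{n+1}u_n+s(1-v)(u_nu_{n+1}+s\,u_{n+1}u_n)\\&=s\,[u_n,u_{n+1}].\end{aligned}$$
This proves the first relation. It implies $\partial_i(u_m^r)=\langle i,m\rangle c_m(r)_{\beta_m}u_m^{r-1}u_{m-1}$, so Lemma 1(a) gives the second.

*Step 3: upper bound.* Order the words of each degree lexicographically, with $x_1>\dots>x_n$, and put $w_m=x_kx_{k+1}\cdots x_m$. The relations in (6) and (7) have leading words
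$$w_mx_j\ \ (k<j\le n,\ j\not\equiv m+1),\qquad w_{m-1}w_m\ \ (m>k),\qquad w_m^{h}.$$
So $A$ is spanned by the words that contain none of these as a factor, for any $k$.

Take such a word in $x_k,\dots,x_n$ and cut it before each $x_k$. The result is a word of the same kind in $x_{k+1},\dots,x_n$, followed by pieces $w_{m_1},w_{m_2},\dots$ with $m_1\ge m_2\ge\cdots$. Each $w_m$ occurs as a piece fewer than $h_{\beta_m}$ times. Descending induction on $k$ gives $\mathcal H(A)\le\prod f_\beta$ coefficientwise.

*Step 4: lower bound.* Let $\rho$ be the ray through a nonzero $\gamma\in\Gamma$, and let $\alpha_k$ be the first simple root occurring in $\gamma$. Choose the values $\lambda(\alpha_j)$, for $j\le n$ and $j\ne k$, negative and linearly independent over $\mathbb Q$. Fix $\lambda(\alpha_k)$ by $\lambda(\gamma)=0$. Then $\Gamma\cap\ker\lambda=\Gamma\cap\rho$. Put $F_\rho=\mathcal H(S_\lambda)$. By (5), $\mathcal H(A)=\prod_\rho F_\rho$, and each $F_\rho\ge1$ coefficientwise.

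If $\gamma=\beta_m$, then $u_m\in S_\lambda$ by Step 1, and $u_m$ is primitive in $S_\lambda$ for degree reasons. Hence $\Delta_{\gamma}(u_m^r)=(r)_{\gamma}\,u_m\otimes u_m^{r-1}$. So $u_m^r\ne0$ for $r<h_\gamma$, and $F_\rho\ge f_\gamma$. Thus $\mathcal H(A)\ge\prod f_\beta$. ∎

## 5. Proof of Part 1

Put $N_\lambda=\{\beta\in\Phi^+:\lambda(\beta)\ge0\}$.

**Corollary 4.** *We have*
$$\mathcal H(R_\lambda)=\prod_{\beta\in N_\lambda}f_\beta,\qquad\mathcal H(S_\lambda)=\prod_{\beta\in\Phi^+\cap\ker\lambda}f_\beta. \tag{8}$$
*Moreover, $R_\lambda\subseteq R_{\lambda'}$ if and only if $N_\lambda\subseteq N_{\lambda'}$.*

*Proof.* Formula (8) follows from (5) and Proposition 3. It shows that the roots occurring as degrees of $R_\lambda$ are exactly those in $N_\lambda$, and that every degree of $R_\lambda$ is a sum of these. This gives both implications. ∎

So $R_C=R_\lambda$ and $N_C=N_\lambda$ do not depend on $\lambda\in C$, and distinct chambers give distinct coideal subalgebras. We must show that there are no others.

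Let $\Pi_C$ be the base of the system of roots that are positive on $C$. Call the elements of $\Pi_C\cap\Phi^+$ the *descents* of $C$. If there are none, then $N_C=\emptyset$. If $\delta$ is a descent, the adjacent chamber $C'=s_\delta C$ has $\Pi_{C'}=s_\delta\Pi_C$ and $N_{C'}=N_C\setminus\{\delta\}$.

**Lemma 5 (one wall).** *Let $\delta$ be a descent of $C$, let $C'=s_\delta C$, and let $B\subseteq R_C$ be a coideal subalgebra.*

(a) *If $B_\delta=0$, then $B\subseteq R_{C'}$.*

(b) *If $B_\delta\ne0$ and $B\supseteq R_{C'}$, then $B=R_C$.*

*Proof.* Let $\nu$ be the form equal to $0$ on $\delta$ and to $1$ on the rest of $\Pi_C$. Then $R_C=R_\nu$ by Corollary 4, and $\lambda'=\nu-\epsilon\,\mathrm{ht}$ lies in $C'$ for all small $\epsilon>0$. By (8), $S_\nu$ has a letter $b$ of degree $\delta$. Since $\partial_bb^r=(r)_\delta b^{r-1}$, the powers $b^r$ with $r<h_\delta$ are nonzero, so they form a basis of $S_\nu$.

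(a) The space $B\cap S_\nu$ is stable under $\partial_b$ and does not contain $b$, so it equals $\Bbbk$. Hence $\nu>0$ on all nonzero degrees of $B$. These include the finitely many nonzero prefixes of any given homogeneous $x\in B$. So $x\in R_{\lambda'}=R_{C'}$ for small $\epsilon$.

(b) A suffix $\sigma$ of an element of $S_\nu$ has $\nu(\sigma)\le0$, so $S_\nu\subseteq L_{\lambda'}$. By Lemma 2, multiplication $S_\nu\otimes R_{C'}\to R_C$ is injective, and by (8) it is bijective. Both factors lie in $B$. ∎

Next let $\nu$ be a form whose kernel $P$ is a plane spanned by roots. The root system $\Phi\cap P$ has type $A_1\times A_1$, $A_2$ or $B_2$. So, with $m=0,1,2$ respectively,
$$\Phi^+\cap P=\{\beta,\gamma_0,\dots,\gamma_m\},\qquad\gamma_j=\alpha+j\beta,\qquad 2(\alpha,\beta)=-m(\beta,\beta). \tag{9}$$
Here $m<h_\beta$, because $\beta$ is short when $m=2$.

**Lemma 6 (two walls).** *Let $B\subseteq R_\nu$ be a coideal subalgebra and put $d_j=\dim B_{\gamma_j}$. For $1\le j\le m$:*

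(a) *if $B_\beta=0$ and $d_j>0$, then $d_{j-1}>0$;*

(b) *if $B_\beta\ne0$ and $d_{j-1}>0$, then $d_j>d_{j-1}$.*

*Proof.* All these components lie in $S=S_\nu$. By (8), $S$ has letters $a,b$ of degrees $\alpha,\beta$, and $\dim S_{\gamma_j}=j+1$. Put $y_j=D_b^ja$. By (3) and (4),
$$\partial_by_j=(j)_\beta\big(1-v_\beta^{\,j-1-m}\big)y_{j-1},\qquad \partial'_b(b^ry_i)=(r)_\beta\, b^{r-1}y_i .$$
The coefficients are nonzero for $1\le j,r\le m$. It follows that the elements $b^{j-i}y_i$, $0\le i\le j$, form a basis of $S_{\gamma_j}$, and that the kernel of $\partial_b'$ on this space is $\Bbbk y_j$.

(a) Since $B_\beta=0$, we have $\Delta_\beta B=0$. So $B_{\gamma_j}=\Bbbk y_j$, and applying $\partial_b$ gives $y_{j-1}\in B$.

(b) Put $M=B_{\gamma_{j-1}}$. Then $bM+Mb\subseteq B_{\gamma_j}$, and our bases show that $\dim bM=\dim M$. Choose $x\in M$ whose expansion involves $y_i$ with $i$ as large as possible. Since $y_ib=y_{i+1}+\chi(y_i,b)by_i$, the expansion of $xb$ involves $y_{i+1}$. So $xb\notin bM$. ∎

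**Proposition 7.** *If $B\subseteq R_C$ is a coideal subalgebra and $B_\delta\ne0$ for every descent $\delta$ of $C$, then $B=R_C$.*

*Proof.* We use induction on $|N_C|$. If $N_C$ is empty, then $R_C=\Bbbk$. Otherwise fix a descent $\delta$ and put $C'=s_\delta C$. It suffices to prove that
$$B_\gamma=(R_C)_\gamma\quad\text{for every descent }\gamma\text{ of }C'. \tag{10}$$
Indeed, then $(B\cap R_{C'})_\gamma=(R_{C'})_\gamma\ne0$ for these $\gamma$. Induction gives $B\cap R_{C'}=R_{C'}$, and Lemma 5(b) gives $B=R_C$.

Write $\gamma=s_\delta\delta'$ with $\delta'\in\Pi_C\setminus\{\delta\}$. Let $\nu$ be $0$ on $\delta,\delta'$ and $1$ on the rest of $\Pi_C$. The roots killed by $\nu$ are those in the plane $P$ spanned by $\delta,\delta'$. The proof of Lemma 6 uses only this property of $\nu$, through (8), and $B\subseteq R_C\subseteq R_\nu$. So that lemma applies, with the notation (9).

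The set $N=N_C\cap P$ contains the distinct roots $\delta$ and $\gamma$. We show that $B$ and $R_C$ agree in every degree belonging to $N$. Fix $\lambda\in C$, and recall that $\delta$ is not a sum of two $\lambda$-positive roots.

*Case $\lambda(\beta)<0$.* Here $N=\{\gamma_0,\dots,\gamma_j\}$ for some $j$, and $B_\beta=0$. Since $\gamma_i=\gamma_{i+1}+(-\beta)$ for $i<j$, we have $\delta=\gamma_j$. So $d_j>0$. Lemma 6(a) and (8) give
$$d_i\ge1=\dim(R_C)_{\gamma_i}\qquad(0\le i\le j).$$

*Case $\lambda(\beta)>0$.* Here $N=\{\beta,\gamma_j,\dots,\gamma_m\}$ for some $j\le m$. We claim that $B_\beta\neq0$ and $d_j>0$.

If $j=0$, then $\{\delta,\delta'\}=\{\alpha,\beta\}$. Both roots are descents, and the claim holds by hypothesis. If $j>0$, the decompositions $\beta=\gamma_j+(-\gamma_{j-1})$ and $\gamma_i=\gamma_{i-1}+\beta$ for $i>j$ force $\delta=\gamma_j$. So $d_j>0$, whereas $d_{j-1}=0$ because $\lambda(\gamma_{j-1})<0$. Lemma 6(a) then forces $B_\beta\ne0$.

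Now $B_\beta=(R_C)_\beta$, since the latter is a line. Lemma 6(b) and (8) give
$$d_i\ge i-j+1=\dim(R_C)_{\gamma_i}\qquad(j\le i\le m).$$
This proves (10). ∎

Finally, let $B$ be any coideal subalgebra. It lies in $R_{\mathrm{ht}}=A$, so we can choose a chamber $C$ with $B\subseteq R_C$ and $|N_C|$ minimal. By Lemma 5(a), $B_\delta\ne0$ for every descent $\delta$ of $C$. By Proposition 7, $B=R_C$. This proves Part 1. ∎

## 6. Proof of Part 2

Let $\lambda\in C$ and put $\lambda_j=\lambda(\varepsilon_j)$. These $2n+1$ numbers are distinct. By (8), the degrees of $U_C$ generate the same monoid as $N_C$. Fix $k$, and let
$$J=\{j:\ k<j\le2n+1-k,\ \ \lambda_j<\lambda_k\}.$$
A root $\varepsilon_k-\varepsilon_j$ in (1) belongs to this monoid exactly when $j\in J$. So $\theta_k=0$ if $J$ is empty. Otherwise choose $i\in J$ with $\lambda_i$ largest. We claim that $\theta_k=i-k$.

Write $\varepsilon_k-\varepsilon_i$ as a sum of roots from $N_C$. The summand involving $\alpha_k$ is $\varepsilon_k-\varepsilon_j$ for some $j\in J$. Its $\lambda$-value is at least that of the whole sum, so it is the only summand. Thus $\varepsilon_k-\varepsilon_i$ is a simple $U_C$-root.

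If $j\in J$ and $j>i$, then $\varepsilon_i-\varepsilon_j$ is a root in $N_C$ or twice such a root. Hence $\varepsilon_k-\varepsilon_j=(\varepsilon_k-\varepsilon_i)+(\varepsilon_i-\varepsilon_j)$ is not simple. This proves the claim.

The numbers $\lambda_{k+1},\dots,\lambda_{2n+1-k}$ are $0,\pm\lambda_{k+1},\dots,\pm\lambda_n$. They cut the real line into $2n-2k+2$ intervals. We have shown that $\theta_k$ records which interval contains $\lambda_k$: it is the leftmost one if $\theta_k=0$, and otherwise the one with left endpoint $\lambda_{k+\theta_k}$.

Choosing a chamber is the same as choosing these intervals successively for $k=n,n-1,\dots,1$. So $C\mapsto r(U_C)$ is a bijection onto the stated set of sequences. Part 2 now follows from Part 1. ∎

For example, for $n=3$ the sequence $(5,1,0)$ corresponds to $(\lambda_1,\lambda_2,\lambda_3)=(3,-2,-4)$.

## 7. Complement: explicit generators

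The Theorem is proved. Since [K] also provides generators, we show how generators of a similar shape follow from it.

Fix $\lambda\in C$. For each $k$ use the notation of §4, and put
$$I=\{k-1,\dots,2n-k\},\qquad T=\{i\in I:\lambda(\beta_i)\le0\}.$$
By (6) and Lemma 1(b), $\Delta u_j=\sum_{i\le j}u_i\otimes\ell_{ij}$ for unique $\ell_{ij}\in A_{\beta_j-\beta_i}$. Here $\ell_{ii}=1$ and $\ell_{k-1,j}=u_j$, and coassociativity gives $\Delta\ell_{ij}=\sum_l\ell_{il}\otimes\ell_{lj}$. For $i\in T$ and $j\in I\setminus T$ with $i<j$, define
$$y_{ij}=\sum_{r\ge0}(-1)^r\sum_{\substack{i<i_1<\dots<i_r<j\\ i_1,\dots,i_r\in T}}\ell_{ii_1}\ell_{i_1i_2}\cdots\ell_{i_rj}.$$

**Proposition 8.** *The algebra $U_C$ is generated by $G$ and the $y_{ij}$, taken over all $k$.*

*Proof.* Let $U$ be the algebra they generate. The upper triangular matrix $M=(\ell_{ij}g_{\beta_j}^{-1})$ satisfies $\Delta_HM_{ij}=\sum_l M_{il}\otimes M_{lj}$. Put $Y=M_{TT}^{-1}M_{TI}$, where the subscripts select rows and columns. The entries of $Y$ are $0$, $1$ and the elements $g_{\beta_i}y_{ij}g_{\beta_j}^{-1}$.

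With $Z_{ij}=\sum_lY_{il}\otimes M_{lj}$, we have $\Delta_HM_{TI}=(M_{TT}\otimes1)Z$. Hence $\Delta_HY=Z_{TT}^{-1}Z$. The matrix $Z_{TT}$ is triangular with diagonal entries in $1\otimes G$, so $\Delta_HY$ has entries in $U\otimes H$. Thus $U\in\mathcal U$. Since $\lambda(\beta_j-\beta_i)>0$ for each generator $y_{ij}$, we get $U\subseteq U_C$.

Every root in $N_C$ is the degree of some $y_{k-1,j}$. By Proposition 7 it remains to see that these elements are nonzero. Write $y_{k-1,j}=\sum_{k\le i\le j}u_iz_i$, where $z_i\in A_{\beta_j-\beta_i}$ and $z_j=1$, and take the least $i$ with $z_i\ne0$. Every nonzero prefix of every $u_l$ involves $\alpha_k$. So $\Delta_{\beta_j-\beta_i}(y_{k-1,j})$ is a nonzero multiple of $z_i\otimes u_i$. ∎
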